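\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Hidden Quark Pairs and $1/N_c$ expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the poles of 4q correlators in which a quark and an
antiquark can annihilate. Assuming the usual $1/N_c$ expansion and
confinement, we prove that at $O(N_c)$ every level in the $\sigma$
channel, apart from the scattering levels, is an ordinary 2q meson.
A bare 4q state below the lightest scalar meson is therefore excluded.
At every order in $1/N_c$, a level absent from the open flavor
correlator couples to some quark bilinear at least as strongly as to
the 4q operator. The proof uses positivity and analytic continuation
in the mass of the annihilating quark.
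\end{abstract}

\section{$1/N_c$ classification of the 4q overlaps}

It is an old question whether QCD binds two quarks and two antiquarks
into a hadron of a new kind, and the $\sigma$ meson has long been a
candidate \cite{Jaffe}. In this channel the quantum numbers give no
help. A quark and an antiquark of the same flavor, which we call a
{\it hidden} pair, can annihilate, so a $qq\bar q\bar q$ (4q) operator
also creates $q\bar q$ (2q) mesons. The $1/N_c$ expansion
\cite{largeN} suggests telling the two apart by the powers of $N_c$
in their overlaps with different operators.

Kojo and Jido \cite{KJ} followed this route with the operators
\begin{equation}
 J_M^F=\bar q\,\tau_F\Gamma_M\,q ,\qquad
 J_{MM}=\sum_{F=1}^3J_M^FJ_M^F ,\qquad q=(u,d)^T ,
\end{equation}
where $\Gamma_S=1$ and $\Gamma_V=\gamma_\mu$. Their bare 4q state is a
pole of the $O(N_c)$ part of the 4q correlator which is missing from
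the leading 2q correlator. With QCD sum rules (QSR) they found such a
pole near 0.90 GeV, below their 2q scalar at 1.10 GeV.
Weinberg \cite{Weinberg} later stressed that $N_c$ counting does not
forbid tetraquark poles at this order. Knecht and Peris \cite{KP}
sorted them by flavor, those with a hidden pair being their type A.
Cohen and Lebed \cite{CL} excluded such poles in flavor exotic channels
by examining the cuts of planar diagrams, and considered the same
conclusion likely for hidden flavor. Lucha, Melikhov and Sazdjian
\cite{LMS} required a 4q cut in individual Feynman diagrams of meson
scattering, and thereby placed possible tetraquarks of both kinds at
$O(N_c^0)$. Maiani, Polosa and Riquer \cite{MPR} placed them in
nonplanar diagrams. These criteria infer the spectrum from finite
orders of perturbation theory. We shall derive the $O(N_c)$ spectrum
with no such criterion, and obtain a restriction valid at all orders.

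We regularize the theory on a lattice, with the plaquette action at
any fixed 't~Hooft coupling and staggered quarks of positive masses.
The spatial box is finite and the time extent is infinite. The massless
Dirac operator $D$ is anti-Hermitian, connects nearest neighbors, and
has $\|D\|\le4$. A {\it theory} $\cT$ is a list of flavors and their
masses. An {\it operator} is a polynomial in Wilson loops and bilinears
$\bar q_iWq_j$ at positive times, where $W$ is any Wilson line, with
coefficients independent of $N_c$. For $J_M^F$ we take any lattice
transcription, we sum $J_{MM}$ over the box, and we set $m_u=m_d$ in its
correlators.

Reflection positivity \cite{OS} provides state vectors $|Y\rangle$ and
a self-adjoint time step $T$, with
\begin{equation}
 \Pi_{YZ}(t)=\langle Y|T^t|Z\rangle=\int_{-1}^1x^t\,d\rho_{YZ}(x),
 \qquad \rho_{YZ}(f)\equiv\langle Y|f(T)|Z\rangle .
\end{equation}
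A level of energy $E$ lies at $x=e^{-E}$, and negative $x$ belong to the
staggered parity partners. We also use a valence quark with no
determinant \cite{PQ}, whose mass $a$ may be anywhere in
\begin{equation}
 \Omega=(\mathbb C\cup\{\infty\})\setminus[-4i,4i].
\end{equation}
The gauge field measure is positive, and $\|(D+a)^{-1}\|$ is at most the
inverse distance from $a$ to the segment, as in Ref.~\cite{VW}.
Correlators are therefore bounded in $t$, and at each $N_c$ the
generating function $\sum_{t\ge0}z^t\,\Pi(t)$ is holomorphic for
$|z|<1$, $a\in\Omega$.

Our dynamical input is the conventional large $N_c$ framework, which we
assume in the following form.
\begin{itemize}
\item[a)] {\it Expansion.} For smooth $f$ there is an asymptotic
expansion $\rho_{YZ}(f)\sim\sum_\nu N_c^\nu\rho^{(\nu)}_{YZ}(f)$ in
decreasing integer powers. The $\rho^{(\nu)}_{YZ}$ are distributions,
continuous in the quark masses. The generating functions have the
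corresponding expansion, locally uniformly in $|z|<1$, $a\in\Omega$.
\item[b)] {\it Loop counting.} A connected average of $h$ quark loops is
$O(N_c^{2-h})$. This includes sea quark loops, so each coefficient is a
polynomial in the number $n\ge0$ of sea flavors of any given mass, with
degree bounded independently of the masses.
\item[c)] {\it Confinement.} The spectrum in the box is discrete at each
order. Away from any neighborhood of $x=0$, each $\rho^{(\nu)}_{YZ}$ is
supported on finitely many points, which move continuously with the
masses. The 2q meson levels have finite degeneracy.
\end{itemize}
Here the {\it 2q mesons} are the states in the $O(N_c)$ correlators of
the bilinears $\bar q_1Wq_2$. They are the mesons of quenched
spectroscopy, hybrids included. Note that c) allows 4q poles at any
order.

Now we define the overlap strength. Fix an open interval
$I\subset(0,1)$ of levels, and an open interval of masses for each flavor
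in the operators. A theory is {\it admissible} if its masses lie in these
intervals; it may contain any number of further flavors with masses in
the same intervals. Let $\nu(Y)$ be the largest $\nu$ for which
$\rho^{(\nu)}_{YY}$ is nonzero on $I$ in some admissible theory, and
$-\infty$ if there is none. The overlap of $Y$ with the states in $I$ is
then of order $N_c^{\nu(Y)/2}$. All the intervals may be as small as we
like.

Consider any operator linear in the quark fields $s$ and $\bar s'$,
\begin{equation}
 X_{ss'}=\bar s'Ks,\qquad X[S]\equiv-\Tr(KS),
\end{equation}
where the kernel $K$ is built from links and other flavors. The flavors
$s,s'$ are arbitrary and have the same mass interval. Setting $s'=s$
gives an operator $X_{ss}$ with a hidden pair, and $X[S]$ results from
contracting this pair with a propagator $S$. Let $X_p$ be $X[D^p]$
translated $p$ steps forward in time. It is an operator in our sense,
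with the pair replaced by Wilson lines. Our results are as follows.

(i) {\it To all orders in $1/N_c$, and for any number of quarks,}
\begin{equation}
 \nu(X_{ss})\le\max\Big\{\nu(X_{ss'}),\ \sup_{p\ge0}\nu(X_p)\Big\}.
 \label{general}
\end{equation}
{\it In the $\sigma$ channel, with one mass interval for all flavors,}
\begin{equation}
 \nu(J_{MM})\le\max\Big\{\nu(X^M_{ss'}),\ \sup_B\nu(B)\Big\},\qquad
 X^M_{ss'}=\sum_{\bf x}(\bar q_1\Gamma_Ms)(\bar s'\Gamma_Mq_2),
 \label{sigma}
\end{equation}
{\it where $B$ runs over bilinears and the open flavor operator
$X^M_{ss'}$ has four different flavors.}

(ii) {\it Away from the vacuum and the scattering levels,
$\rho^{(2)}_{J_{MM}J_{M'M'}}$ vanishes and}
\begin{equation}
 \rho^{(1)}_{J_{MM}J_{M'M'}}
 =72\sum_{R}\overline{\lambda_R^M}\,\lambda_R^{M'}\,\delta(x-x_R),
 \label{spectrum}
\end{equation}
{\it where $R$ runs over the 2q mesons of flavor $\bar q_1q_2$, and
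$N_c^{1/2}\lambda^M_R$ is the leading overlap of $X^M_{ss}$ with $R$.}
The scattering levels are those of a product of two bilinear
correlators. They are specified in \S3.

\section{Continuation in the mass of the hidden quark}

A heavy hidden pair can be expanded in Wilson lines, but for light
quarks this expansion diverges. We shall show that a pole with no open
flavor partner cannot move when the mass of the pair is varied. It can
then be followed to infinite mass, where the expansion applies.

We start with positivity. For smooth $f\ge0$ with compact support in
$I$, the matrix $\rho_{YZ}(f)$ is positive, so
\begin{equation}
 |\rho_{YZ}(f)|^2\le\rho_{YY}(f)\,\rho_{ZZ}(f).
 \label{CS}
\end{equation}
If $\nu(Y),\nu(Z)\le\nu$, all orders above $N_c^\nu$ therefore vanish,
and $N_c^{-\nu}\rho_{YZ}(f)\to\rho^{(\nu)}_{YZ}(f)$. The limit is again
positive. A positive distribution is a measure, so by c)
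\begin{equation}
 \rho^{(\nu)}_{YZ}=\sum_{x_0}(Y,Z)_{x_0}\,\delta(x-x_0)
 \quad\hbox{on }I,
 \label{atoms}
\end{equation}
where each $(Y,Z)_{x_0}$ is a positive semidefinite Hermitian form. If
in addition $\nu(Z)<\nu$, then $\rho^{(\nu)}_{YZ}=0$ on $I$.

Both (i) and (ii) follow from one statement.

\medskip
\noindent
($*$) {\it Let $\nu(X_{ss'})<\nu$ and $\nu(X_{ss}),\nu(Y)\le\nu$.
Suppose that $(Y,X_{ss})_{x_0}\ne0$ for some $x_0\in I$ in an admissible
theory $\cT$. Then, in the same theory, $x_0$ lies in the support of
$\rho^{(\nu)}_{YX_p}$ for some $p$.}
\medskip

To prove it, let $\Pi(t;a)$ be the correlator in $\cT$ of $Y$ with
$X[(D+a)^{-1}]$. Only the mass on the annihilating line is varied.
Taking the coefficient of $N_c^\nu$, put
\begin{equation}
 G(z,a)=\sum_{t\ge0}z^t\,\Pi^{(\nu)}(t;a).
\end{equation}
By a), $G$ is holomorphic for $|z|<1$, $a\in\Omega$.

First we give $G$ a spectral representation, using replicas \cite{PQ}.
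For $a>0$ let $\cT_n(a)$ be $\cT$ with $n\ge1$ new flavors of mass $a$,
and call one of them $s'$. The operator $Y$ does not contain $s'$, so in
$\Pi_{YX_{s's'}}$ this pair can only contract with itself. Thus
$\Pi_{YX_{s's'}}$ differs from $\Pi(t;a)$ only by the weight
$\det(D+a)^n$ in the gauge field average. By b), its coefficient of
$N_c^\nu$ is a polynomial in $n$ whose value at $n=0$ is
$\Pi^{(\nu)}(t;a)$. A polynomial $Q$ of degree less than $k$ obeys
\begin{equation}
 Q(0)=\sum_{n=1}^kc_nQ(n),\qquad c_n=(-1)^{n-1}\binom kn .
 \label{replica}
\end{equation}
With $k$ large enough and independent of $a$, we obtain
\begin{equation}
 G(z,a)=\eta_a\Big(\frac1{1-zx}\Big),\qquad
 \eta_a=\sum_{n=1}^kc_n\,\rho^{(\nu)}_{YX_{s's'}}\Big|_{\cT_n(a)} .
 \label{rep}
\end{equation}
By c), for every $a>0$ this is meromorphic in the whole $z$ plane. Its
poles are exactly the points $1/x$ with $x\ne0$ in the support of
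$\eta_a$.

Secondly we show that the pole at $z_0=1/x_0$ does not move. For $a$
near $m_s$ the theories $\cT_n(a)$ are admissible, and
Eq.~(\ref{atoms}) applies to $Y$, $X_{ss}$ and $X_{s's'}$. Put
$\Delta=X_{s's'}-X_{ss}$. At $a=m_s$ the two flavors have the same
propagator, and the self-contractions of the pair cancel in $\Delta$.
What remains for each flavor is the contraction of the open operator.
Hence, exactly,
\begin{equation}
 \rho_{\Delta\Delta}=2\rho_{X_{ss'}X_{ss'}}\qquad(a=m_s).
 \label{flavor}
\end{equation}
Choose $f\ge0$ supported in $I$ with $f(x_0)=1$. Since
$\nu(X_{ss'})<\nu$, Eq.~(\ref{flavor}) and continuity in the masses
give, in each $\cT_n(a)$,
\begin{equation}
 |(Y,\Delta)_{x_0}|^2\le
 \rho^{(\nu)}_{YY}(f)\,\rho^{(\nu)}_{\Delta\Delta}(f)\longrightarrow0
 \qquad(a\to m_s).
\end{equation}
Applying Eq.~(\ref{replica}) also to $\rho^{(\nu)}_{YX_{ss}}$, we find
that the weight of $\eta_a$ at $x_0$ is
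\begin{equation}
 (Y,X_{ss})_{x_0}\Big|_{\cT}
 +\sum_{n=1}^kc_n\,(Y,\Delta)_{x_0}\Big|_{\cT_n(a)} .
\end{equation}
The first term is nonzero and the second tends to zero. So $G(z,a)$ has
a pole at the same point $z_0$ for all real $a$ near $m_s$. Positivity
has been used only in the unitary theories $\cT_n(a)$, never in the
partially quenched one.

Thirdly we continue in $a$. We use Rothstein's extension theorem
\cite{Rothstein}, in the form of Theorem 4.1 of Ref.~\cite{JP} and
step (4) of its proof. Let $F(z,w)$ be holomorphic for $|z|,|w|<1$. Let
$r(w)$ be the supremum of the radii $r$ such that $F$ extends
meromorphically to the product of $\{|z|<r\}$ and a neighborhood of $w$.
Then $-\log r(w)$ is subharmonic or identically $-\infty$. Moreover, if
$F(\cdot,w)$ extends meromorphically to $\mathbb C$ for every $w$ in a
locally regular set, such as a real interval, then $r=\infty$ on that
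set.

The substitution $a=2(w^{-1}-w)$ maps the unit disc conformally onto
$\Omega$, and $0<w<1$ onto $a>0$. By Eq.~(\ref{rep}) the theorem applies
to $G$. An interval has positive capacity, so a subharmonic function
equal to $-\infty$ there is $-\infty$ everywhere. We conclude that
{\it $G$ is meromorphic on $\mathbb C\times\Omega$.}

Let $P$ be its polar set, the analytic set outside which $G$ is
holomorphic. As $P$ avoids $|z|<1$, its section $P_a$ at each fixed $a$
is discrete, and for $a>0$ Eq.~(\ref{rep}) holds off $P_a$. The set of
$a$ with $(z_0,a)\in P$ is analytic in $\Omega$, and by the second step
it contains an interval. It is therefore all of $\Omega$. In particular,
\begin{equation}
 (z_0,\infty)\in P .
 \label{infinity}
\end{equation}

Finally we expand at infinite mass. For $|a|>4$ the series
$(D+a)^{-1}=\sum_p(-1)^pa^{-p-1}D^p$ converges in norm. By the uniformity
in a), it can be interchanged with the $1/N_c$ expansion. For $|z|<1$
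this gives
\begin{equation}
 G(z,a)=\sum_{p\ge0}\frac{(-1)^p}{a^{p+1}}\,G_p(z),\qquad
 G_p(z)=z^p\rho^{(\nu)}_{YX_p}\Big(\frac1{1-zx}\Big)+\hbox{polynomial},
 \label{hopping}
\end{equation}
where the polynomial collects the times $t<p$.

Suppose that every $G_p$ is regular at $z_0$. Take a closed disc about
$z_0$ which meets $P_\infty$ at most in $z_0$, and let $\gamma$ be its
boundary. The $G_p$ are Taylor coefficients of $G$ at $a=\infty$, so they
are holomorphic off $P_\infty$, and hence on the whole disc. For small
$|1/a|$ the circle $\gamma$ avoids $P_a$, and
\begin{equation}
 \widetilde G(z,a)=\frac1{2\pi i}\oint_\gamma
 \frac{G(\zeta,a)}{\zeta-z}\,d\zeta
 \label{cauchy}
\end{equation}
is holomorphic for $z$ inside $\gamma$. By Cauchy's formula it has the
same coefficients in $1/a$ as $G$. The two functions agree near
$(z,\infty)$ for $z\ne z_0$, and thus agree as meromorphic functions.
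Then $G$ is holomorphic at $(z_0,\infty)$, contrary to
Eq.~(\ref{infinity}). So some $G_p$ has a pole at $z_0$, which proves
($*$).

Now (i) follows. Suppose that $\nu=\nu(X_{ss})$ exceeds the right side of
Eq.~(\ref{general}). By the definition of $\nu$ and Eq.~(\ref{atoms}),
$(X_{ss},X_{ss})_{x_0}\ne0$ at some $x_0\in I$ in some admissible theory.
Statement ($*$) with $Y=X_{ss}$ makes some $\rho^{(\nu)}_{YX_p}$ nonzero
on $I$. This is impossible because $\nu(X_p)<\nu$.

For Eq.~(\ref{sigma}) we close two flavor lines in turn,
\begin{equation}
 (\bar q_1\Gamma_Ms)(\bar s'\Gamma_Mq_2)\ \to\
 (\bar q_1\Gamma_Md)(\bar d\,\Gamma_Mq_2)\ \to\
 O=(\bar u\Gamma_Md)(\bar d\,\Gamma_Mu),
\end{equation}
and apply Eq.~(\ref{general}) each time. In both steps the $X_p$ are
bilinears. The isoscalar part of
$O=\frac14(J_M^1J_M^1+J_M^2J_M^2)$ is $J_{MM}/6$. Hence
$\rho_{J_{MM}J_{MM}}(f)\le36\rho_{OO}(f)$ for $f\ge0$, which gives
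Eq.~(\ref{sigma}). By b), a coefficient which vanishes on $I$ for all
large flavor numbers does so for any flavor number. The bound thus also
holds when each staggered loop is weighted by $1/4$.

\section{$O(N_c)$ spectra for the QCD Sum Rules}

We turn to the order used in the QSR. The correlator of the open
operator $X^M_{ss'}$ has a single Wick contraction, a product of two
quark loops $L,L'$ joining source and sink. By b),
\begin{equation}
 \langle LL'\rangle=\langle L\rangle\langle L'\rangle+O(N_c^0).
 \label{factor}
\end{equation}
A distribution on $[-1,1]$ is fixed by its moments. At orders $N_c^2$ and
$N_c$ the open correlator therefore has levels only at products $x_1x_2$,
that is, at energies $E_1+E_2$. Here $x_1$ is an $O(N_c)$ level of one of
the two bilinear correlators, and $x_2$ is an $O(N_c)$ or $O(N_c^0)$
level of the other. These are the {\it scattering levels}. We include
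those whose weight happens to vanish at the actual quark masses or flavor
number. By b) and c) they form a discrete set.

Let $x_0\in(0,1)$ not be a scattering level for $M$ or $M'$. For a small
interval $I$ about $x_0$ and small mass intervals,
$\nu(X^M_{ss'})\le0$. The correlator of $X^M_{ss}$ has one further
contraction, in which both hidden pairs annihilate. This is a single
quark loop, so $\nu(X^M_{ss})\le1$. Likewise $\nu(B)\le1$ for all
bilinears $B$ of flavor $\bar q_1q_2$. We can thus use ($*$) with
$\nu=1$. At this order the uniformity in a) is automatic: a single loop
divided by $N_c$ is bounded uniformly in $N_c$ and $t$, and Vitali's
theorem applies.

Choose bilinears $B_R$ which form an orthonormal basis, modulo null
vectors, for the form $(B,B')_{x_0}$. They represent the 2q mesons at
this level. There are finitely many by c), and possibly none. Put
\begin{equation}
 \lambda^M_R=(B_R,X^M_{ss})_{x_0},\qquad
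 Y=X^M_{ss}-\sum_R\lambda^M_RB_R .
\end{equation}
Then $(Y,B)_{x_0}=0$ for every bilinear, including every $X_p$. By
Eq.~(\ref{atoms}), $x_0$ is outside the support of each
$\rho^{(1)}_{YX_p}$, and ($*$) forces $(Y,X^M_{ss})_{x_0}=0$. It follows
that $(Y,Y)_{x_0}=0$, and so
\begin{equation}
 (X^M_{ss},X^{M'}_{ss})_{x_0}
 =\sum_R\overline{\lambda^M_R}\,\lambda^{M'}_R .
 \label{saturate}
\end{equation}
The 2q mesons exhaust the residue. This also rules out an additional
state degenerate with a 2q meson.

It remains to pass to $J_{MM}$, for which we separate the Wick
contractions as in lattice studies of this channel \cite{Guo}. With equal
quark masses,
\begin{equation}
 \Pi_{J_{MM}J_{M'M'}}
 =24\,\Pi_{\rm dir}-12\,\Pi_{\rm ex}+72\,\Pi_{\rm ann}+36\,\Pi_{\rm vac}.
 \label{wick}
\end{equation}
The direct term has two pairings, each with the flavor factor
$\sum_{F,G}({\rm tr}\,\tau_F\tau_G)^2=12$. A single loop has two
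orderings in which source and sink alternate, with
$\sum{\rm tr}\,\tau_F\tau_G\tau_F\tau_G=-6$, and four annihilation
orderings, with $\sum{\rm tr}\,\tau_F\tau_F\tau_G\tau_G=18$. The last
term has a separate loop at each end.

Take at least four degenerate flavors. Then $\Pi_{\rm dir}$ is the
correlator of $X^M_{ss'}$ with $X^{M'}_{ss'}$, and $\Pi_{\rm ex}$ is the
same with $s$ and $q_2$ interchanged in the second operator. Both involve
only open operators, so by Eq.~(\ref{CS}) their spectra vanish on $I$
through $O(N_c)$. To this accuracy $\Pi_{\rm vac}$ is constant in $t$ and
contributes only at $x=1$. Finally $\Pi_{\rm dir}+\Pi_{\rm ann}$ is the
correlator of $X^M_{ss}$ with $X^{M'}_{ss}$, and Eq.~(\ref{saturate})
gives Eq.~(\ref{spectrum}). The leading term of a single loop does not
depend on the sea quarks, so by b) the result holds for any number of
flavors. This proves (ii).

The same continuation shows that the 2q poles do occur. In \S2 take
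$Y=B_R$, $X=X^S$ and $\nu=1$, so that $G$ is the leading correlator of
$B_R$ with $X^S_{ss}$ at $m_s=a$. Every $G_p$ has at most a simple pole
at $z_0$. The argument of Eq.~(\ref{cauchy}) then shows that $(1-zx_0)G$
is holomorphic at $(z_0,\infty)$. Its restriction to $z=z_0$ is a
meromorphic function on $\Omega$,
\begin{equation}
 \lambda^S_R(a)=\frac{(B_R,X_0)_{x_0}}{a}+O(a^{-2}),\qquad
 X_0=\sum_{\bf x}\bar q_1q_2 .
\end{equation}
Hence every meson which couples to the scalar density has an overlap of
exact order $N_c^{1/2}$ with $X^S_{ss}$, except possibly at isolated
values of $m_s$. This is the scaling that was assumed in Ref.~\cite{KJ}.

Now we draw the consequences. Only scalar mesons have
$\lambda^M_R\ne0$. Any one-particle pole in the $O(N_c)$ part of
$\langle J_{VV}J_{SS}^\dagger\rangle$,
$\langle J_{SS}J_{SS}^\dagger\rangle$ or
$\langle J_{VV}J_{VV}^\dagger\rangle$ therefore has a degenerate
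isovector 2q partner, and its mass obeys
\begin{equation}
 m_h\ge m_{2q},
 \label{ineq}
\end{equation}
where $m_{2q}$ is the lightest scalar 2q mass at $N_c=\infty$. The
classification is not confined to energies below threshold. A narrow
hadron appears in the box as an additional level, which for a generic box
size differs from the scattering levels.

The values 0.90 and 1.10 GeV of Ref.~\cite{KJ} thus cannot be the masses
of a bare 4q state and of the lightest 2q scalar. If there is a pole at
0.90 GeV, it is a 2q meson which their 2q sum rule missed or misplaced.
In a QSR analysis at this order, the 2q and 4q correlators should be
fitted with a common set of pole masses.

Equation (\ref{saturate}) used neither equal quark masses nor a
particular Dirac structure. The type A poles of Ref.~\cite{KP} are
therefore not additional states, and their masses do not depend on the
mass of the hidden quark. For example, the only one-particle poles of
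$(\bar u\Gamma c)(\bar c\Gamma'd)$ at $O(N_c)$ are $\bar ud$ mesons.
Beyond this order Eq.~(\ref{general}) constrains the scenarios of
Refs.~\cite{LMS,MPR}. If a hidden flavor level appears at $O(N_c^0)$
with no open flavor partner at that order, its overlap with some bilinear
is at least of order $N_c^0$. This is the largest value allowed by the
mixing bound of Ref.~\cite{LMS}, which must then be saturated.

We note the limits of these results. Assumptions a)--c) are not derived
here. The conclusions hold at each lattice spacing, box size and positive
quark mass, and pass to the continuum, infinite volume and chiral limits
as far as the levels converge. Statement (ii) does not resolve a state
which coincides at $N_c=\infty$ with a scattering level, such as a
molecule with vanishing binding energy. We do not exclude poles first
appearing at $O(N_c^0)$ or beyond in the open flavor or bilinear
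correlators, nor states whose masses grow with $N_c$.

In conclusion, the annihilation of a hidden pair gives a multiquark
correlator no level of its own at any order in $1/N_c$. Each level is
already present, at least as strongly, when the pair is opened or
replaced by Wilson lines. At $O(N_c)$ this leaves only scattering levels
and ordinary mesons in the $\sigma$ channel, so a 4q component of the
physical $\sigma$ meson cannot originate from a separate bare pole at
that order.

\end{document}
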